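\documentclass[aps,reprint,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Berry-Phase Chirality of Work That Survives the Adiabatic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The work done on an open quantum system depends on the sense in which its eigenbasis is carried around a loop. A recent master-equation study traced this chirality to the Berry phase and found that it falls as $T^{-2}$ with the period $T$. Starting from the system--bath Hamiltonian, we prove that the Berry connection already displaces the thermal populations at order $T^{-1}$. Switching the level spacings converts this displacement into a chiral work difference of order $T^{-1}$ for one pair of switches, and of order $T^{0}$ for switches at a fixed rate. For a spin weakly coupled along one axis, it equals the Berry phase times an equilibrium coefficient, whatever the shape of the loop or the spectrum of the bath. Without switching, we obtain the microscopic $T^{-2}$ coefficient, which corrects the master-equation value.
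\end{abstract}

\maketitle

\textit{Introduction.}---When a Hamiltonian is carried slowly around a loop, each eigenstate returns with a phase that depends only on the loop~\cite{Berry}. Spread over the period, this Berry phase acts as a small level shift, which appears as a spectral splitting~\cite{Tycko} or a motive force~\cite{Stern}. A heat bath modifies the phase and destroys the interference by which it is usually detected~\cite{Gaitan,Whitney}. A thermodynamic measurement needs no interference, and so offers another way to look for it.

Slowly driven thermodynamics has a geometry of its own. A metric governs the dissipation at order $T^{-1}$~\cite{Salamon,Sivak,Scandi}, and the accompanying geometric magnetic force does no work~\cite{Robbins,Campisi}. A smooth protocol and its reverse therefore differ only at order $T^{-2}$~\cite{Blaber}. Orientation-dependent effects of lower order are known for pumps~\cite{Sinitsyn,Ren,Bhandari,Caselli} and for nonthermal steady states~\cite{Bittner}. The curvatures that govern them are built from rates and response functions, and in general they do not measure the Berry phases of the eigenstates.

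Fei and Ma~\cite{FeiMa} recently linked the two subjects. They found that clockwise and counterclockwise loops differ in work by a Berry-phase term, which stays of order $T^{-2}$ from the unitary to the dissipative regime. In the dissipative regime this signal is also proportional to the small dephasing rate, and it reduces to the Berry phase only for special loops, such as those with a constant generator. The derivation assumes a fixed spectrum, constant rates, and a master equation written in the instantaneous eigenbasis. Such equations omit the velocity dependence of the dissipator, which can matter even for slow driving~\cite{Pekola}. The rigorous treatments in Refs.~\cite{DaviesSpohn,JMS,Joye} do not decide the issue: they let the coupling vanish with $1/T$, take it to conserve the system energy, or postulate a Lindblad generator.

In this Letter, we show that the chirality can be larger by one or two powers of $T$. The bath thermalizes the system with respect to levels shifted by the Berry connection, and a sudden change of the level spacings reads out the resulting populations as work. We derive the chiral work difference for multilevel systems and arbitrary smooth loops, with error bounds in place of the Born, Markov, and secular approximations. For a broad class of couplings it is linear in the Berry phases, independent of the relaxation rates, and finite as $T\to\infty$. We also return to the unswitched protocol of Ref.~\cite{FeiMa} and find when its coefficient is correct.

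\textit{Microscopic Slow-Driving Expansion.}---We set $\hbar=1$ and measure energies in units of a typical level spacing. A finite-level system is coupled linearly, through fixed Hermitian operators $V^\alpha$, to finitely many independent harmonic baths at one inverse temperature $\beta$:
\begin{equation}
\begin{split}
H_{\rm tot}&=H_x(s)+\lambda\sum_\alpha V^\alpha B_\alpha+H_B,\\
H_x(s)&=\sum_nE^x_n\,|n(s)\rangle\langle n(s)|.
\end{split}
\label{eq:model}
\end{equation}
The eigenprojectors are smooth and periodic in $s$ with period one, and a prime denotes $\partial_s$. The label $x=0,1$ selects one of two nondegenerate spectra. We drop it where only one is involved.

Bath $\alpha$ has the correlation function $C_\alpha(t)=\int J_\alpha(\nu)\ee^{-\ii\nu t}\dd\nu/2\pi$, with $J_\alpha(-\nu)=\ee^{-\beta\nu}J_\alpha(\nu)$. We assume that $J_\alpha$ is positive on the real axis, and analytic and $\OO(|\nu|^{-2})$ at infinity in a strip $|\im\nu|\le\nu_0$. An Ohmic bath with a Gaussian cutoff is an example. Put $g=\lambda^2$, $\omega_{mn}=E_m-E_n$, and $\Gamma_\alpha(\omega)=\int_0^\infty C_\alpha(t)\ee^{\ii\omega t}\dd t=J_\alpha/2+\ii\Sigma_\alpha$. The golden-rule rates $gw^\alpha_{mn}$ for $n\to m$ and the Lamb shifts $g\Lambda_n$ are given by
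\begin{equation}
w^\alpha_{mn}=|V^\alpha_{mn}|^2J_\alpha(\omega_{nm}),\quad
\Lambda_n=\sum_{m,\alpha}|V^\alpha_{mn}|^2\Sigma_\alpha(\omega_{nm}).
\end{equation}
The rates may vary along the loop, but must connect all levels at each $s$. We write $\langle\cdot\rangle$ and $\Cov$ for means and covariances in $p_n\propto\ee^{-\beta E_n}$. Unless stated otherwise, the constants in $\OO(\cdot)$ are independent of $g$, of $T$, and of the switching time introduced below.

The Berry connection $A_{mn}=\ii\langle m|n'\rangle$ enters through the gauge-invariant combination
\begin{equation}
a^\alpha_{mn}=A_{mm}-A_{nn}-(\arg V^\alpha_{mn})',
\end{equation}
which is the temporal analogue of the side jump in impurity scattering~\cite{SideJump}. Only the smooth product $|V^\alpha_{mn}|^2a^\alpha_{mn}$ will occur. We define $\mathcal A_n$ and $\mathcal K_n$ by
\begin{equation}
\begin{split}
\sum_{m,\alpha}w^\alpha_{mn}(\mathcal A_m-\mathcal A_n)&=\sum_{m,\alpha}w^\alpha_{mn}a^\alpha_{mn}\equiv\bar a_n,\\
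\sum_{m,\alpha}w^\alpha_{mn}(\mathcal K_m-\mathcal K_n)&=\Lambda_n'-\langle\Lambda'\rangle.
\end{split}
\label{eq:poisson}
\end{equation}
Both right-hand sides have zero mean, the first by detailed balance. The solutions therefore exist and are unique up to $n$-independent constants, which drop out below.

We call the coupling \emph{phase locked} if the phases of the $|n(s)\rangle$ can be chosen smoothly so that every $V^\alpha_{mn}$ has a constant argument. In that gauge $\mathcal A_n=A_{nn}$, independently of the rates. This holds for a single $V$ whose transitions form a fixed tree, as in any two-level system. It also holds for any loop generated by an operator that commutes with all the $V^\alpha$.

Let $s=t/T$, with $g$ and $1/(gT)$ small, and let $\rho^\beta$ be the reduced Gibbs state of $H_{\rm tot}$. In \textit{Appendixes A} and \textit{B} of the \textbf{End Matter} we prove that, after transients,
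\begin{equation}
\begin{split}
T(\rho_{nn}-\rho^\beta_{nn})={}&\beta p_n\big[\mathcal A_n-\mathcal K_n-\langle\mathcal A-\mathcal K\rangle\big]\\
&+\OO\big(g+1/(gT)\big).
\end{split}
\label{eq:pop}
\end{equation}
The $\mathcal A$ term is the Gibbs response to the shift $E_n\to E_n-\mathcal A_n/T$. It extends thermalization in a rotating frame~\cite{Barnett,Shirai} to loops for which no such frame exists. The $\mathcal K$ term is the lag behind a varying Lamb shift. Neither vanishes as $g\to0$, because a correction of order $g/T$ to the rates acts for a relaxation time of order $1/g$. The master equation of Ref.~\cite{FeiMa} lacks this correction, and its populations move only at order $T^{-2}$.

To convert Eq.~\eqref{eq:pop} into work, divide the period into $2M$ strokes of duration $\tau$, so that $T=2M\tau$. At $t=k\tau$, switch suddenly to $x=1$ for even $k$ and to $x=0$ for odd $k$. The clockwise run has $s=t/T$ and the counterclockwise run has $s=1-t/T$, with the same switching schedule. Let $W=\int\Tr(\rho\,\dd H)$ be the work per period in the periodic steady state, switches included, and let $\delta_n=E^1_n-E^0_n$.

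Our main result is proved in \textit{Appendix C}. There are constants $g_0,c_0>0$ such that, for $g\le g_0$, $g\tau\ge c_0\ln(1/g)$, and every $M\ge1$, the difference $\Delta W\equiv W_{\rm cw}-W_{\rm cc}$ is
\begin{equation}
\Delta W=\frac1\tau\left[\int_0^1\mathcal I\,\dd s+\OO\Big(g+\frac1{gT}+\frac1M\Big)\right],
\label{eq:main}
\end{equation}
where
\begin{equation}
\begin{split}
\mathcal I=\sum_{x=0,1}(-1)^x\Big[&\beta\Cov_x(\delta,\mathcal A^x-\mathcal K^x)\\
&-\sum_n(p^1_n-p^0_n)(\mathcal A^x_n+\mathcal K^x_n)\Big].
\end{split}
\label{eq:I}
\end{equation}
The error $1/M$ is absent when $\mathcal A^x$ and $\mathcal K^x$ do not depend on $s$.

Suppose now that the coupling is phase locked, and that the $|V^\alpha_{mn}|^2$ are constant or are smooth functions of a single periodic real variable $\theta(s)$. Then $\mathcal K^x_n$ is $\theta'$ times a function of $\theta$ and integrates to zero, while $\mathcal A^0=\mathcal A^1$. With the error of Eq.~\eqref{eq:main},
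\begin{equation}
\Delta W\simeq\frac\beta\tau\big[\Cov_0(\delta_n,\Phi_n)-\Cov_1(\delta_n,\Phi_n)\big].
\label{eq:berry}
\end{equation}
Here the $\Phi_n=\int_0^1A_{nn}\dd s$ are the Berry phases, up to a common constant, with their multiples of $2\pi$ fixed by the locked gauge. The loop enters Eq.~\eqref{eq:berry} only through these phases, and the bath only through its temperature.

Two limits show the gain. i) For uniform rotation by a symmetry of the coupling, one pair of switches suffices. Then $1/\tau=2/T$, and $\Delta W$ is of order $T^{-1}$. It exceeds the dissipative signal of Ref.~\cite{FeiMa} by a factor of order $\omega^2T/\gamma$, where $\omega$ is the level spacing and $\gamma$ the dephasing rate. ii) At fixed $\tau$, the right-hand side of Eq.~\eqref{eq:berry} does not depend on $T$. The chirality persists however slowly the loop is traversed.

This is consistent with the fact that geometric magnetism does no work along smooth paths. The first term of Eq.~\eqref{eq:I} is the work of moving the levels against the displaced populations. The second is the reaction on the rotating control while the populations relax. For an infinitesimal change of the levels, their $\mathcal A$ parts cancel each other. For finite switches with locked phases, the reactions to the upward and downward switches cancel between themselves, and the first term remains.

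\textit{Application to a Driven Spin.}---Take a spin $j$ with $H_x=-\omega_x\,\mathbf n\cdot\mathbf S$, $\omega_x>0$, and the single coupling $V=S_z$. For $j=1/2$ this is the spin-boson model. Let $\mathbf n(\theta,\phi)$ trace any smooth loop that avoids the poles. In the basis $\ee^{-\ii\phi S_z}\ee^{-\ii\theta S_y}|m\rangle$ the coupling has the matrix $S_z\cos\theta-S_x\sin\theta$. Its off-diagonal elements have constant signs, and its moduli depend only on $\theta$. (A sign change of a diagonal element is immaterial, since $|V_{nn}|^2a_{nn}=0$.) As $A_{mm}=m\phi'\cos\theta$, Eq.~\eqref{eq:berry} becomes
\begin{equation}
\Delta W\simeq\frac{\Phi}{\tau}(\omega_1-\omega_0)(\chi_1-\chi_0),\quad
\Phi=\oint\cos\theta\,\dd\phi,
\label{eq:spin}
\end{equation}
where $\chi_x=\beta\Cov_x(m,m)$ is the static susceptibility.

For $N$ spins $1/2$ confined to their symmetric multiplet, $j=N/2$. If $\beta\omega_0N\ll1$ and $\beta\omega_1\gtrsim1$, then $\chi_0\simeq\beta N(N+2)/12$ while $\chi_1$ stays bounded. At fixed $\tau$ the signal thus grows as $N^2$, whereas independent spins give $N$. This is a collective amplification of the kind anticipated in Ref.~\cite{FeiMa}, although our error constants are not uniform in $N$.

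Uniform precession, $\phi=\Omega t$ with $\Omega=\pm2\pi/T$, can be solved independently in a rotating frame, which confirms Eq.~\eqref{eq:spin} (\textit{Appendix D}). That solution also covers a single cycle that starts in equilibrium at $\omega_0$ and holds $\omega_1$ for exactly one turn. The two runs are then time reverses of each other, as in Ref.~\cite{FeiMa}. For weak coupling and full relaxation,
\begin{equation}
\Delta W\simeq\frac{2\Phi}{T}\big[\langle m\rangle_1-\langle m\rangle_0+(\omega_1-\omega_0)\chi_1\big].
\label{eq:single}
\end{equation}
If $\omega_1-\omega_0$ is as small as $\Omega$, the whole work is
\begin{equation}
W\simeq\chi_0(\omega_1-\omega_0+\Omega\cos\theta)^2+\chi_\perp\Omega^2\sin^2\theta,
\label{eq:null}
\end{equation}
with $\chi_\perp=\langle m\rangle_0/\omega_0$. Choosing $\omega_1-\omega_0=\Phi/T$ gives $W_{\rm cw}/W_{\rm cc}\simeq1+4(\chi_0/\chi_\perp)\cot^2\theta$. The contrast is then of order one in the fully decohered regime, where that of Ref.~\cite{FeiMa} falls as $T^{-1}$.

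Setting $\omega_1=\omega_0\equiv\omega$ returns us to the unswitched protocol. Equation~\eqref{eq:null} then has no chiral term of order $T^{-2}$, although the rates are constant and the master equation predicts one. The rates alone therefore do not determine that term. It is present for the isotropic coupling assumed in the example of Ref.~\cite{FeiMa}, $V^\alpha=S_\alpha$ with three identical baths, for which $\mathcal I=0$ by symmetry. For this coupling, any smooth loop, and fixed small $g$, we find
\begin{equation}
\Delta W=\frac{2\kappa}{T^2}\int_0^1\mathbf n\cdot(\mathbf n'\times\mathbf n'')\,\dd s+\OO(T^{-3}),
\label{eq:iso}
\end{equation}
where, up to $\OO(g^2)$,
\begin{equation}
\begin{split}
\kappa&=-\frac{2\eta}{\omega}+\frac{g\beta v_1}{2}\Big[\partial_\omega J(\omega)-\frac\beta2J(\omega)\Big],\\
\eta&=\frac{g\beta}{2}\big[v_1J(\omega)+v_0J(0)\big].
\end{split}
\label{eq:kappa}
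\end{equation}
Here $\eta$ is the friction coefficient, $v_0=\langle m^2\rangle$, and $v_1=\langle j(j+1)-m(m+1)\rangle/2$. For a simple loop of length $\ell$ that circles the $z$ axis at constant speed, the Gauss--Bonnet theorem turns the integral into $\ell^2\Phi$. Up to the sign convention for the sense of rotation, the dissipative two-level result of Ref.~\cite{FeiMa} amounts to $\kappa=-2\eta/\omega$. It is recovered at high temperature for a flat spectrum. In general the second term of $\kappa$ is of the same order, and a steeply rising spectrum reverses the chirality.

To compare magnitudes, we use the spin-$1/2$ parameters of Ref.~\cite{FeiMa}: $\omega_0/2\pi=1$~kHz, $\gamma/2\pi=1$~Hz, $\theta=\pi/4$, $T=10$~s, and a temperature of $100$~nK, so that $\beta\omega_0\simeq0.48$. For a uniaxial bath at that temperature, with $\omega_1=5\omega_0$ and $M=1$, Eq.~\eqref{eq:spin} gives $|\Delta W|/h\simeq0.04$~Hz per spin. The value quoted there for the same period is $10^{-7}$~Hz. The price is a direction-independent switching work of about $h\times1.2$~kHz. This protocol therefore raises the absolute signal but not the contrast, for which Eq.~\eqref{eq:null} is the better choice.

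\textit{Summary and Outlook.}---We have derived from the microscopic dynamics a first-order Berry shift of thermal populations. Read out by switching the spectrum, it gives a chiral work difference that survives both decoherence and the limit $T\to\infty$. Under the conditions of Eq.~\eqref{eq:berry}, it measures the Berry phase of an arbitrary loop with a calibration fixed by equilibrium data.

Our results concern the dissipative regime and leave the unitary fringes of Ref.~\cite{FeiMa} unchanged. The general proof needs nondegenerate levels and weak coupling. Degenerate levels, where the holonomy is non-Abelian, remain open, as do bounds uniform in the size of a many-body system.

\begin{thebibliography}{99}
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A \textbf{392}, 45 (1984).
\bibitem{Tycko} R. Tycko, Phys. Rev. Lett. \textbf{58}, 2281 (1987).
\bibitem{Stern} A. Stern, Phys. Rev. Lett. \textbf{68}, 1022 (1992).
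\bibitem{Gaitan} F. Gaitan, arXiv:quant-ph/9803026.
\bibitem{Whitney} R. S. Whitney and Y. Gefen, Phys. Rev. Lett. \textbf{90}, 190402 (2003).
\bibitem{Salamon} P. Salamon and R. S. Berry, Phys. Rev. Lett. \textbf{51}, 1127 (1983).
\bibitem{Sivak} D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. \textbf{108}, 190602 (2012).
\bibitem{Scandi} M. Scandi and M. Perarnau-Llobet, Quantum \textbf{3}, 197 (2019).
\bibitem{Robbins} M. V. Berry and J. M. Robbins, Proc. R. Soc. Lond. A \textbf{442}, 659 (1993).
\bibitem{Campisi} M. Campisi, S. Denisov, and P. H\"anggi, Phys. Rev. A \textbf{86}, 032114 (2012).
\bibitem{Blaber} S. Blaber and D. A. Sivak, \textit{Skewed thermodynamic geometry and optimal free energy estimation}, arXiv:2009.14354.
\bibitem{Sinitsyn} N. A. Sinitsyn and I. Nemenman, Europhys. Lett. \textbf{77}, 58001 (2007).
\bibitem{Ren} J. Ren, P. H\"anggi, and B. Li, Phys. Rev. Lett. \textbf{104}, 170601 (2010).
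\bibitem{Bhandari} B. Bhandari \textit{et al.}, Phys. Rev. B \textbf{102}, 155407 (2020).
\bibitem{Caselli} G. J. Caselli, L. O. Manuel, L. Arrachea, and P. S. Cornaglia, \textit{Geometric heat pumping on a quantum processor}, arXiv:2610.09062.
\bibitem{Bittner} E. R. Bittner, \textit{Geometric curvature governs work in open quantum steady states}, arXiv:2603.24557.
\bibitem{FeiMa} Z. Fei and Y.-H. Ma, \textit{Berry-phase-induced chirality in thermodynamics}, arXiv preprint (May 2026).
\bibitem{Pekola} J. P. Pekola, V. Brosco, M. M\"ott\"onen, P. Solinas, and A. Shnirman, Phys. Rev. Lett. \textbf{105}, 030401 (2010).
\bibitem{DaviesSpohn} E. B. Davies and H. Spohn, J. Stat. Phys. \textbf{19}, 511 (1978).
\bibitem{JMS} A. Joye, M. Merkli, and D. Spehner, \textit{Adiabatic transitions in a two-level system coupled to a free boson reservoir}, arXiv:2001.10097.
\bibitem{Joye} A. Joye, \textit{Adiabatic Lindbladian evolution with small dissipators}, arXiv:2106.15749.
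\bibitem{SideJump} N. A. Sinitsyn, Q. Niu, and A. H. MacDonald, Phys. Rev. B \textbf{73}, 075318 (2006).
\bibitem{Barnett} S. J. Barnett, Phys. Rev. \textbf{6}, 239 (1915).
\bibitem{Shirai} T. Shirai, T. Mori, and S. Miyashita, Phys. Rev. E \textbf{91}, 030101(R) (2015).
\bibitem{Tanimura} Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. \textbf{58}, 101 (1989); Y. Tanimura, J. Chem. Phys. \textbf{141}, 044114 (2014).
\bibitem{JP} V. Jak\v{s}i\'c and C.-A. Pillet, Commun. Math. Phys. \textbf{178}, 627 (1996).
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974); A. Kossakowski, A. Frigerio, V. Gorini, and M. Verri, \textit{ibid.} \textbf{57}, 97 (1977).
\bibitem{Avron} J. E. Avron, M. Fraas, G. M. Graf, and P. Grech, Commun. Math. Phys. \textbf{314}, 163 (2012); V. Cavina, A. Mari, and V. Giovannetti, Phys. Rev. Lett. \textbf{119}, 050601 (2017).
\bibitem{Cresser} J. D. Cresser and J. Anders, Phys. Rev. Lett. \textbf{127}, 250601 (2021).
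\bibitem{Holthaus} M. Langemeyer and M. Holthaus, Phys. Rev. E \textbf{89}, 012101 (2014); H.-J. Schmidt, J. Schnack, and M. Holthaus, arXiv:1902.05814.
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\Large End Matter}
\end{center}
\twocolumngrid

\textit{Appendix A: Exact Dynamics and Relaxation Bound.}---We use an operator form of the hierarchical equations of motion~\cite{Tanimura}, with a contour shift as in Ref.~\cite{JP}. Write $X^L\rho=X\rho$, $X^R\rho=\rho X$, $X^\times=X^L-X^R$, $\mathcal L=-\ii H^\times$, and $\epsilon=1/T$. Sums over $\alpha$ are implicit.

Moving the frequency contour to $\im\nu=-\nu_0$ gives, for $t\ge0$ and $0\le\sigma\le\beta$,
\begin{equation}
C(t-\ii\sigma)=\int\varphi(\nu)\,\ee^{-(\ii\nu+\nu_0)t}f_\sigma(\nu)\,\dd\nu.
\label{eq:contour}
\end{equation}
Here $\varphi=(1+\nu^2)^{-1/2}$ and $f_\sigma=J(\nu-\ii\nu_0)\ee^{-\sigma(\nu-\ii\nu_0)}/(2\pi\varphi)$ are square integrable, and $C(t-\ii\beta)=C^*(t)$. Introduce auxiliary bosons $b_\nu$, with number operator $\hat N$ and $b^{(\dagger)}(f)=\int f(\nu)b^{(\dagger)}_\nu\dd\nu$. On the tensor product of system matrices with their Fock space, define $\LL=\LL_0+\lambda\VV$ by
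\begin{equation}
\begin{split}
\LL_0&=\mathcal L-\int(\ii\nu+\nu_0)\,b^\dagger_\nu b_\nu\,\dd\nu,\\
\VV&=-\ii\big[V^\times b(\varphi)+V^Lb^\dagger(f_0)-V^Rb^\dagger(f_\beta)\big].
\end{split}
\end{equation}
The operator $\VV(\hat N+1)^{-1/2}$ is bounded, so $\VV$ has relative bound zero with respect to $\LL_0$, and $\re\LL$ is bounded above. Hence $\LL$ generates a semigroup. The driving is a bounded perturbation, and we call the resulting propagator $\UU(t,t')$.

If $\dot\Psi=\LL\Psi$ and $\Psi(0)=\rho(0)\otimes|0\rangle$, the vacuum component of $\Psi$ is the exact reduced state for a product initial condition. Indeed, Wick's theorem turns both Dyson series into the same time-ordered sum over pairings, in which a pair $t_1>t_2$ contributes
\begin{equation*}
-gV^\times(t_1)\big[C(t_1-t_2)V^L(t_2)-C^*(t_1-t_2)V^R(t_2)\big].
\end{equation*}
The series converge, since the $n$th term is bounded by ${\rm const}^n/\sqrt{n!}$. The Gibbs state of $H_{\rm tot}$ is also represented by a vector. To build it, expand $\ee^{-\beta H_{\rm tot}}$ in imaginary time, replace each $B(\ii\sigma)$ by $B(\ii\sigma)+b^\dagger(f_\sigma)$, trace over the bath, and act on $|0\rangle$. By Eq.~\eqref{eq:contour}, the added terms generate exactly the pairings between real and imaginary times. We write $\tr\Psi$ for the trace of the vacuum component. It is conserved, because $\tr\LL_0=\tr\VV=0$.

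We claim that, for sufficiently small $g$ and $\epsilon/g$ and between switches,
\begin{equation}
\|\UU(t,t')\xi\|\le c_1\ee^{-cg(t-t')}\|\xi\|\quad\text{if }\tr\xi=0.
\label{eq:decay}
\end{equation}
Split a traceless solution into its vacuum part $\rho$ and the rest $\psi$. On vacuum vectors define $Y=\int_0^\infty\ee^{t\LL_0}\VV\ee^{-t\mathcal L}\dd t$. It maps into the one-boson sector and solves $\LL_0Y-Y\mathcal L=-\VV$. For $\zeta=\psi-\lambda Y\rho$ the source of order $\lambda$ then cancels:
\begin{equation}
\begin{split}
\dot\rho&=(\mathcal L+g\mathcal R)\rho+\OO(\lambda)\zeta,\\
\dot\zeta&=\LL_\perp\zeta+\OO(g)\zeta+\OO(g+\lambda\epsilon)\rho.
\end{split}
\end{equation}
Here $\mathcal R=\langle0|\VV Y$ is the Redfield generator, and $\LL_\perp$ is $\LL$ compressed to $\hat N\ge1$, where $\re\LL_\perp\le-[\nu_0-\OO(\lambda)]\hat N$.

Write $\mathcal R=\mathcal D+[\mathcal L,Z]$, where $\mathcal D$ is the secular part and $Z$ connects only distinct Bohr frequencies. Then $\tilde\rho=(1+gZ)\rho$ is traceless and evolves with $\mathcal L+g\mathcal D+\OO(g^2+g\epsilon)$, plus the source $\OO(\lambda)\zeta$. In the scalar product $\langle X_1,X_2\rangle_p=\Tr(X_1^\dagger X_2p^{-1})$, $\mathcal L$ is anti-Hermitian. The Davies generator $\mathcal D$ obeys detailed balance~\cite{Davies}, which gives
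\begin{equation*}
\re\langle Xp,\mathcal D(Xp)\rangle_p=-\tfrac12\sum_\omega J(\omega)\Tr\big(p[V_\omega,X]^\dagger[V_\omega,X]\big),
\end{equation*}
where the $V_\omega$ are the Bohr components of $V$.

If this expression vanishes, each Bohr component $X_\omega$ commutes with $V$. The diagonal matrices $X_0$ and $X_\omega^\dagger X_\omega$ are then scalar, because the transitions connect all levels. For $\omega\neq0$, $X_\omega$ is nilpotent and must vanish. The form is therefore negative definite on traceless matrices, uniformly in $s$ by compactness. The norm $\|\cdot\|_p$ changes at a rate $\OO(\epsilon)$, so for some $c_2>0$,
\begin{equation}
\begin{split}
\partial_t\|\tilde\rho\|_p&\le-c_2g\|\tilde\rho\|_p+\OO(\lambda)\|\zeta\|,\\
\partial_t\|\zeta\|&\le-\tfrac12\nu_0\|\zeta\|+\OO(g)\|\tilde\rho\|_p.
\end{split}
\end{equation}
For a small fixed $c_3>0$, the equivalent norm $\|\tilde\rho\|_p+c_3\|\zeta\|$ decays at a rate of at least $c_2g/2$. This proves Eq.~\eqref{eq:decay}.

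At frozen $s$, Eq.~\eqref{eq:decay} gives a unique attracting vector $\Pi$ with $\LL\Pi=0$ and $\tr\Pi=1$. The vector representing the Gibbs state converges to $\Pi$ while its vacuum component stays equal to $\rho^\beta$. Hence $\langle0|\Pi\rangle=\rho^\beta$, and an equilibrium start is described by $\Psi(0)=\Pi$.

\textit{Appendix B: Derivation of Eq.~\eqref{eq:pop}.}---Let $h\Psi=\tr(H'\Psi)$, so that the power is $\epsilon h\Psi$. As in adiabatic expansions of Lindblad equations~\cite{Avron}, we need
\begin{equation}
u=\LL^{-1}\Pi',\qquad y=h\LL^{-1},
\end{equation}
with the inverse taken on traceless vectors. Although $\|\LL^{-1}\|\sim1/g$, both will turn out to be bounded as $g\to0$.

Let $P$ project on the diagonal matrices in the vacuum sector. Let $\GG$ be the inverse of $\LL$ compressed to the range of $1-P$. It has a convergent Neumann series about its value $\GG_0$ at $\lambda=0$. Define $\EE_R=(1-\lambda\GG\VV)P$, $\EE_L=P(1-\lambda\VV\GG)$, and $\mathsf w_g=-P\VV\GG\VV P$. Direct multiplication gives $\LL\EE_R=\EE_L\LL=g\mathsf w_g$ and
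\begin{equation}
\Pi=\EE_Rq,\qquad\LL^{-1}=\GG+\EE_R(g\mathsf w_g)^{-1}\EE_L,
\label{eq:schur}
\end{equation}
where $q_n=\rho^\beta_{nn}$ solves $\mathsf w_gq=0$.

If $\tilde\VV$ is $\VV$ built from another Hermitian matrix $\tilde V$, then $P\VV\ee^{t\LL_0}\tilde\VV P$ acts on populations as a rate matrix whose $n\to m$ entry is
\begin{equation}
2\re\big[V_{nm}\tilde V_{mn}C(t)\ee^{\ii\omega_{nm}t}\big].
\label{eq:kernel}
\end{equation}
Integrating over $t$ shows that $\mathsf w_g=\mathsf w+\OO(g)$, where $\mathsf w$ is the golden-rule rate matrix. It is invertible on vectors of zero sum. Thus $\GG$, $\EE_{R,L}$, $\mathsf w_g^{-1}$, and $q$ are analytic in $\lambda$ and smooth in $s$. Vacuum-to-vacuum quantities are even in $\lambda$, because $(-1)^{\hat N}$ reverses the sign of $\VV$.

We work locally in the gauge $A_{nn}=0$, and let $D$ differentiate matrix elements in the moving basis. Then $\Pi'=D\Pi-\ii A^\times\Pi$, $DV=\ii[A,V]$, and
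\begin{equation}
V_{nm}(DV)_{mn}=\tfrac12(|V_{mn}|^2)'-\ii|V_{mn}|^2a_{mn}.
\label{eq:VDV}
\end{equation}

We first show that $\EE_LA^\times\Pi=\OO(g^2)$. Choose a Hermitian $X$ with $\mathcal LX=A$. Then $A^\times=[\LL,X^\times]-\lambda[\VV,X^\times]$, and
\begin{equation}
-\ii\EE_LA^\times\Pi=-\ii g\mathsf w_gPX^\times\Pi+\lambda\EE_L\tilde\VV\EE_Rq,
\end{equation}
with $\tilde V=\ii[V,X]$. The first term is $\OO(g^2)$ because $\rho^\beta$ is diagonal up to $\OO(g)$. The second is $-gP(\VV\GG_0\tilde\VV+\tilde\VV\GG_0\VV)p+\OO(g^2)$. By Eq.~\eqref{eq:kernel}, its leading part has the rates $2g\re(V_{nm}\tilde V_{mn})J(\omega_{nm})$. These obey detailed balance and annihilate $p$.

It follows that
\begin{equation}
\EE_L\Pi'=Dq+gP\VV\GG_0^2(D\VV)p+\OO(g^2).
\label{eq:source}
\end{equation}
To evaluate the first term, use $q_n=\partial F/\partial E_n$, where $F$ is the total free energy minus that of the bare baths. Its term of order $g$ is
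\begin{equation*}
\frac g2\sum_{m,n}|V_{mn}|^2\!\int\!\frac{\dd\nu}{2\pi}\,\frac{p_nJ(\nu)-p_mJ(-\nu)}{\omega_{nm}-\nu}=g\langle\Lambda\rangle.
\end{equation*}
Differentiation gives the known mean-force correction~\cite{Cresser},
\begin{equation}
\begin{split}
q_n={}&p_n-g\beta p_n(\Lambda_n-\langle\Lambda\rangle)+\OO(g^2)\\
&+g\sum_m|V_{mn}|^2\big[p_n\partial_\omega\Sigma(\omega_{nm})-p_m\partial_\omega\Sigma(\omega_{mn})\big].
\end{split}
\label{eq:q}
\end{equation}
For the second term, use $\GG_0^2=\int_0^\infty t\,\ee^{t\LL_0}\dd t$ in the one-boson sector. Equations~\eqref{eq:kernel} and \eqref{eq:VDV} give the rates
\begin{equation*}
(|V_{mn}|^2)'\,\partial_\omega\Sigma(\omega_{nm})-|V_{mn}|^2a_{mn}\,\partial_\omega J(\omega_{nm}).
\end{equation*}
Their $\Sigma$ part cancels the derivative of the last line of Eq.~\eqref{eq:q}. Their $J$ part contributes
\begin{equation*}
\sum_m|V_{mn}|^2a_{mn}\big[p_n\partial_\omega J(\omega_{nm})+p_m\partial_\omega J(\omega_{mn})\big].
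\end{equation*}
Differentiating $J(-\nu)=\ee^{-\beta\nu}J(\nu)$ shows that the bracket equals $\beta p_nJ(\omega_{nm})$. Therefore
\begin{equation}
(\EE_L\Pi')_n=g\beta p_n\big(\bar a_n-\Lambda_n'+\langle\Lambda'\rangle\big)+\OO(g^2).
\label{eq:left}
\end{equation}

We next evaluate $h\EE_R$. Since $H'=-\ii[A,H]$, we have $h\Psi=\tr(A\LL\Psi)-\lambda\tr(A\VV\Psi)$. Take $\Psi=\EE_RP_n$ with $P_n=|n\rangle\langle n|$. The first term vanishes because $\LL\Psi$ is diagonal. The second is $-g\Tr(A\mathcal RP_n)+\OO(g^2)$, where $\mathcal RP_n=-[V,\Xi P_n-P_n\Xi^\dagger]$ and $\Xi_{mn}=V_{mn}\Gamma(\omega_{nm})$. Using $[A,V]=-\ii DV$, we obtain
\begin{equation}
\begin{split}
h\EE_RP_n&=2g\im\sum_m(DV)_{nm}V_{mn}\Gamma(\omega_{nm})+\OO(g^2)\\
&=g(\bar a_n+\Lambda_n')+\OO(g^2).
\end{split}
\label{eq:right}
\end{equation}

Equations~\eqref{eq:left} and \eqref{eq:right} cancel the factor $1/g$ in Eq.~\eqref{eq:schur}. Hence $u$ and $y$ are analytic at $\lambda=0$, and they and their $s$ derivatives are bounded uniformly in $g$. Detailed balance gives $[\mathsf w(pf)]_n=p_n\sum_mw_{mn}(f_m-f_n)$ for any $f$. Comparing with Eq.~\eqref{eq:poisson}, we find
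\begin{equation}
\begin{split}
(Pu)_n&=\beta p_n\big[\mathcal A_n-\mathcal K_n-\langle\mathcal A-\mathcal K\rangle\big]+\OO(g),\\
y\,z&=\sum_n(\mathcal A_n+\mathcal K_n)z_n+\OO(g)
\end{split}
\label{eq:uy}
\end{equation}
for any traceless diagonal $z$. Moreover $y\Pi'=\OO(g)$, since its value at $\lambda=0$ is $-\ii\Tr(A[A,p])=0$.

Finally, put $\xi=\Psi-\Pi$ and $\varrho=\xi-\epsilon u$. Then $\dot\varrho=\LL\varrho-\epsilon^2u'$, and Eq.~\eqref{eq:decay} yields
\begin{equation}
\varrho(t)=\UU(t,t')\varrho(t')+\OO(\epsilon^2/g).
\label{eq:rem}
\end{equation}
Together with Eq.~\eqref{eq:uy}, this proves Eq.~\eqref{eq:pop}.

\textit{Appendix C: Derivation of Eq.~\eqref{eq:main}.}---Within a stroke, $h\Pi=F'$ and $h\xi=y\LL\xi=y(\dot\xi+\epsilon\Pi')$. Integration by parts gives the exact work of the stroke,
\begin{equation}
\epsilon\!\int\! h\Psi\,\dd t=\big[F+\epsilon y\xi\big]+\epsilon^2\!\int(y\Pi'-y'\xi)\,\dd t,
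\label{eq:stroke}
\end{equation}
where the bracket is the difference between its ends. Choose $c_0$ so large that $\tau^2\ee^{-cg\tau}\le g$ for all admissible $\tau$. For small $g_0$, $\epsilon/g$ is then small, and each stroke contracts traceless vectors by a factor of at least two. The periodic state therefore exists and is unique.

Incomplete relaxation is exponentially small in one stroke, but it accumulates over $2M$ strokes, so we must keep it. Let $\bar x=1-x$, and let $\Theta_x(s)$ be the state at the end of stroke $x$ when the switching runs periodically at frozen $s$:
\begin{equation}
\Theta_x-\Pi_x=\ee^{\tau\LL_x}(\Theta_{\bar x}-\Pi_x).
\label{eq:frozen}
\end{equation}
On traceless vectors, Duhamel's formula and Eq.~\eqref{eq:decay} give $\partial_s\ee^{\tau\LL}=\OO(\tau\ee^{-cg\tau})$. Hence $\Theta_x-\Pi_x=\OO(g)$ and $\Theta_x'=\OO(1)$. With $t_k=k\tau$ and $s_k=k/2M$, they also give
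\begin{equation*}
\UU(t_{k+1},t_k)-\ee^{\tau\LL(s_{k+1})}=\OO(\epsilon\tau^2\ee^{-cg\tau})=\OO(\epsilon g).
\end{equation*}

Let the $k$th switch go from $\bar x$ to $x$, and write $\Psi(t_k)=(\Theta_{\bar x}+\epsilon u_{\bar x})(s_k)+r_k$. Just after the switch,
\begin{equation*}
\varrho(t_k)=(\Theta_{\bar x}-\Pi_x)(s_{k+1})+r_k+\OO(\epsilon\tau).
\end{equation*}
Equations~\eqref{eq:rem} and \eqref{eq:frozen} then give
\begin{equation}
\|r_{k+1}\|\le\tfrac12\|r_k\|+\OO(\epsilon g+\epsilon^2/g).
\end{equation}
By periodicity, every $r_k$ is $\OO(\epsilon g+\epsilon^2/g)$.

Thus $\xi=\Pi_{\bar x}-\Pi_x+\OO(g)$ at the start of the stroke and $\xi=\OO(g)$ at its end, while $\int\|\xi\|\dd t=\OO(1/g+\epsilon\tau)=\OO(1/g)$. We insert these estimates and $y\Pi'=\OO(g)$ into Eq.~\eqref{eq:stroke}, and add the switching work $\tr[(H_x-H_{\bar x})\Psi(t_k)]$. Regrouping the free energies around the loop gives
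\begin{equation}
W=\sum_{k=0}^{2M-1}\big[\mathcal W_x+\epsilon\mathcal I_x\big](s_k)+\frac1\tau\OO\Big(g+\frac\epsilon g\Big),
\end{equation}
where
\begin{equation}
\begin{split}
\mathcal W_x&=\tr[(H_x-H_{\bar x})\Theta_{\bar x}]-F_x+F_{\bar x},\\
\mathcal I_x&=\tr[(H_x-H_{\bar x})u_{\bar x}]+y_x(\Pi_x-\Pi_{\bar x}).
\end{split}
\end{equation}
The counterclockwise run reaches $s_k$ at $t_{2M-k}$ and performs the same switch there. The $\mathcal W_x$ do not depend on the velocity and cancel exactly in $\Delta W$. The $\mathcal I_x$ are linear in the velocity and double. By Eq.~\eqref{eq:uy}, $\mathcal I_0+\mathcal I_1=\mathcal I+\OO(g)$. The sums over even and odd $k$ are $M$ times Riemann sums with error $\OO(1/M)$, and that error vanishes for constant summands. Since $2M\epsilon=1/\tau$, Eq.~\eqref{eq:main} follows.

Without switching, the periodic state has $\xi=\epsilon u+\OO(\epsilon^2/g)$, and Eq.~\eqref{eq:stroke} becomes
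\begin{equation}
W=\epsilon\int_0^1y\Pi'\,\dd s+\epsilon^2\int_0^1yu'\,\dd s+\OO(\epsilon^3/g).
\label{eq:smooth}
\end{equation}
The first term is even under reversal and the second is odd. An equilibrium start adds only the even term $\epsilon^2yu|_{s=1}$ at this order.

\textit{Appendix D: Rotating-Frame Solutions for the Spin.}---For $V=S_z$ and uniform precession, rotating the spin about $z$ leaves the coupling unchanged~\cite{Whitney} and replaces the driven Hamiltonian by the static $H_x-\Omega S_z$. Between switches the power is exactly $\Omega\,\partial_t\Tr(S_z\rho)$, which integrates to zero in the periodic state. Let $\rho^\beta_x$ be the reduced Gibbs state for $H_x-\Omega S_z$. At any coupling strength, complete thermalization in each stroke gives
\begin{equation}
W=M\Tr\big[(H_1-H_0)(\rho^\beta_0-\rho^\beta_1)\big].
\end{equation}
As $g\to0$, $\Tr(\mathbf n\cdot\mathbf S\,\rho^\beta_x)=\langle m\rangle_x+\chi_x\Omega\cos\theta+\OO(\Omega^2)$, which reproduces Eq.~\eqref{eq:spin}.

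For the single cycle, the same expression for the power gives the exact identity
\begin{equation}
W=\Tr\big\{(H_1-H_0-\Omega S_z)[\rho(0)-\rho(T)]\big\}.
\end{equation}
Here $\rho(0)$ is the reduced Gibbs state for $H_0$. By Eq.~\eqref{eq:decay}, $\rho(T)$ equals $\rho^\beta_1$ up to terms exponentially small in $gT$. At weak coupling, expansion to first order in $\Omega$ gives Eq.~\eqref{eq:single}. Expansion to second order in both $\Omega$ and $\omega_1-\omega_0$ gives Eq.~\eqref{eq:null}.

For isotropic coupling, $\LL$ is covariant under joint rotations of the spin and the three species of auxiliary bosons. The integrand $yu'$ in Eq.~\eqref{eq:smooth} is then a rotation-invariant sum of two forms. One is cubic in $\mathbf n'$, and the other is bilinear in $\mathbf n'$ and the tangential part of $\mathbf n''$. A rotation by $\pi$ about $\mathbf n$ removes the cubic form, and likewise $\mathcal I$. The bilinear form is a multiple of the total derivative $\mathbf n'\cdot\mathbf n''$ plus $\kappa\,\mathbf n\cdot(\mathbf n'\times\mathbf n'')$, with constant coefficients. This proves Eq.~\eqref{eq:iso}. It also identifies $\kappa\sin^2\theta\cos\theta$ as the coefficient of $\Omega^3$ in the steady power $\mathcal P$ of uniform precession.

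To find $\mathcal P$, rotate both the spin and the auxiliary bosons. The Hamiltonian becomes $H-\Omega S_z=-\tilde\omega\,\tilde{\mathbf n}\cdot\mathbf S$, and the bath frequencies for the spherical component $S_\mu$ ($\mu=0,\pm1$) shift by $\mu\Omega$. Equation~\eqref{eq:schur} applies to this static problem and shows that $\mathcal P$ is jointly analytic in $g$ and $\Omega$. We may therefore expand in $g$ first. In the eigenbasis of $\tilde{\mathbf n}\cdot\mathbf S$ the rates are
\begin{equation}
w^\mu_{mn}=|(S_\mu)_{mn}|^2J\big((m-n)\tilde\omega-\mu\Omega\big),
\end{equation}
with stationary populations $\tilde p$. The argument leading to Eq.~\eqref{eq:right} gives $\mathcal P=-g\Omega\Tr(S_z\mathcal R\tilde p)+\OO(g^2)$. With $[S_z,S_\mu]=\mu S_\mu$, the leading term is the Floquet golden-rule power~\cite{Holthaus},
\begin{equation}
-g\Omega\sum_{m,n,\mu}\mu\,w^\mu_{mn}\tilde p_n=g\Omega\sum_{m,n,\mu}(m-n-\mu)\,w^\mu_{mn}\tilde p_n,
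\end{equation}
where the equality uses the stationarity of the mean of $m$.

For small $\theta$, $\tilde\omega\simeq\omega+\Omega$, and $\tilde{\mathbf n}$ has polar angle $\tilde\theta\simeq\omega\theta/(\omega+\Omega)$. Terms with $|m-n-\mu|=1$ carry the weight $\tilde\theta^2/2$ from the spin-1 rotation matrix, and those with $|m-n-\mu|=2$ are $\OO(\theta^4)$. We may thus replace $\tilde p$ by its value $p$ at $\theta=0$. The four remaining terms are
\begin{equation*}
v_1\big[J(\omega+\Omega)-\ee^{\beta\omega}J(-\omega-\Omega)\big]+v_0\big[J(\Omega)-J(-\Omega)\big].
\end{equation*}
To order $g\theta^2$, therefore,
\begin{equation}
\mathcal P=\frac{g\theta^2\omega^2\Omega\,(1-\ee^{-\beta\Omega})}{2(\omega+\Omega)^2}\big[v_1J(\omega+\Omega)+v_0J(\Omega)\big].
\end{equation}
Writing this as $\theta^2(\eta\Omega^2+\kappa\Omega^3+\cdots)$ and using $\partial_\omega J(0)=\beta J(0)/2$ gives Eq.~\eqref{eq:kappa}.

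\end{document}
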